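\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\begin{frontmatter}
\title{A Convergence Barrier for Nonlinearly Stable High-Order Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlinear (entropy) stability has become the main design principle for discontinuous Galerkin (DG) and flux reconstruction (FR) methods. This paper proves that, at every order of accuracy, it does not deliver the entropy solution of a general scalar conservation law. We consider fluxes whose graph lies below a double tangent. For each polynomial degree $p\ge1$, each quasi-uniform family of meshes, and every initial datum whose far-field states span the points of tangency, no subsequence of the semi-discrete DG approximations of a moving shock converges to the entropy solution. This holds regardless of the numerical flux, the FR correction parameter, and any stabilization of the modes of degree two and higher. The same conclusion is proved for nonlinearly stable FR schemes in split form when the nonlinearity is weak relative to the advection speed. The obstruction is the discrete balance of the first moment, which the interface dissipation does not enter. The proof needs no discrete shock profile and no bound on the numerical solution. It also gives a lower bound on the action of any successful stabilization. Lastly, a nonlinear, mesh-dependent FR norm is shown to restore convergence without artificial viscosity, while leaving resolved solutions unchanged.
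\end{abstract}
\end{frontmatter}

\section{Introduction}

Discontinuous Galerkin (DG) and flux reconstruction (FR) methods combine high accuracy with compact stencils. For nonlinear hyperbolic problems, most of the work on their reliability has gone into discrete entropy inequalities. Jiang and Shu~\cite{JS} proved such an inequality for exactly integrated DG. Tadmor's two-point fluxes~\cite{Tad}, combined with summation-by-parts operators, extended it to schemes with inexact quadrature~\cite{FC,Gas,CS,Chan}. For FR~\cite{Huynh,VCJ}, viewed as a filtered DG method~\cite{AJ}, the corresponding step was taken by Cicchino, Nadarajah and Del Rey Fern\'andez~\cite{CND}. They obtained nonlinear stability for Burgers' equation, for general correction parameters, by applying the filter to the whole split-form residual.

The purpose of an entropy inequality is to select the physical weak solution. Convergence of entropy stable schemes to \emph{smooth} solutions is now established~\cite{Ran,CLS}. For discontinuous solutions, the available theorems rely on additional terms, such as shock-capturing viscosity~\cite{JJS}, capped antidiffusion~\cite{CL}, or cellwise damping~\cite{WS}. One entropy inequality characterizes the entropy solution when the flux is convex~\cite{Pan,DOW}, but not otherwise, and the classical order barriers~\cite{HHL,Osh} concern monotone schemes and E-schemes. These facts show that the usual convergence argument breaks down for a nonconvex flux. They do not show that a given high-order scheme fails.

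Failure has been seen in many computations~\cite{HHL,HL,KPP,QS,CS}, where the limit can depend on the scheme and on the entropy that is enforced~\cite{Sun}. It is usually explained by nonclassical travelling waves of a model equation~\cite{HL,BMS}. The rigorous counterexamples known to us exhibit a special discrete solution, typically a steady one, for a flux adapted to the scheme; see for instance~\cite{QS}. They leave open whether a better numerical flux, entropy, correction function or high-mode filter would remove the problem.

In this paper we show that none of these choices helps. Theorem~\ref{thm:main} identifies an admissible shock, the one joining the two points of a double tangent, that cannot appear in any strong limit of the DG method, at any degree. It gives the same conclusion for the split-form schemes of~\cite{CND} when the nonlinearity is weak. This shock is present in the entropy solution for a large class of initial data, including smooth data, so the failure is not tied to a special configuration.

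The mechanism is as follows. A scheme of degree $p\geq1$ may be tested with continuous piecewise linear functions, and then the numerical flux cancels. In the frame of the shock, the remaining volume flux has one sign, and it is nonzero in every element that the shock is crossing. Mass is therefore moved across the shock at a rate independent of the mesh size. To prove this without knowing the structure of the numerical shock layer, we follow the maximum of a mollified primitive of the solution. This device is adapted from the touching arguments for Hamilton--Jacobi equations, which were applied to conservation laws in~\cite{Pan,DOW}.

Section~\ref{sec:prelim} introduces the schemes, and Section~\ref{sec:barrier} proves the barrier. Section~\ref{sec:cons} gives examples and shows that the barrier can be avoided within the FR framework by changing only the norm.

\section{Preliminaries}\label{sec:prelim}

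\subsection{DG Formulation}

Consider
\begin{equation}\label{eq:law}
u_t+f(u)_x=0 .
\end{equation}
The elements $I_j=(x_{j-1/2},x_{j+1/2})$ have lengths $h_j\in[h/\Gamma,h]$, with $\Gamma\ge1$ fixed. On $I_j$, the numerical solution $u_h$ is a polynomial $u_j\in\mathbb P^p$, $p\ge1$, in the reference coordinate $\xi\in[-\frac12,\frac12]$. We write $m_j$ for its mean, $u_j^L,u_j^R$ for its end values, and
\[
\osc_j=\|u_j-m_j\|_\infty,\qquad \jump{u}_{j+1/2}=u^L_{j+1}-u^R_j .
\]
The schemes have the form
\begin{equation}\label{eq:scheme}
h_j\frac{d}{dt}\langle u_j,v\rangle=V_f(u_j,v)-F_{j+1/2}\,v(\tfrac12)+F_{j-1/2}\,v(-\tfrac12),\qquad v\in\mathbb P^p .
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is a fixed inner product on $\mathbb P^p$, with norm $\|\cdot\|$, that agrees with the $L^2$ product when one argument has degree less than $p$. The DG mass matrix $\mathbf M$ and the energy stable FR (ESFR) matrices $\mathbf M+\mathbf K$ of~\cite{AJ,CND} are of this type, for any quadrature of degree $2p-1$.

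We call the volume term \emph{integrated} if
\begin{equation}\label{eq:int}
V_f(u,v)=\int_{-1/2}^{1/2} f(u)\,v'\,d\xi ,
\end{equation}
computed exactly, or by a positive quadrature of degree at least $2p-1$ with at least $2p+1$ distinct nodes.

\subsection{Corresponding ESFR Scheme in Split Form}

Let $\Psi'=f$, and let $f_S(a,b)=\int_0^1f(a+\theta(b-a))\,d\theta$ be Tadmor's flux for the square entropy. The split-form volume term is
\begin{equation}\label{eq:split}
V_f(u,v)=-\sum_{k,l}S_{kl}\,v(\xi_k)\,f_S\big(u(\xi_k),u(\xi_l)\big).
\end{equation}
The indices run over the volume and face nodes, and $S$ is the skew-symmetric hybridized stiffness operator of~\cite{Chan}. It satisfies $\sum S_{kl}v(\xi_k)w(\xi_l)=\int(vw'-v'w)\,d\xi$ for $v,w\in\mathbb P^p$. Its row sums vanish at the volume nodes and equal $\mp1$ at the face nodes $\pm\frac12$. For $f=u^2/2$, Eqs.~\eqref{eq:scheme} and~\eqref{eq:split} give the scheme of~\cite{CND}. We use only the following immediate consequences, which the exact integral~\eqref{eq:int} shares.
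\begin{itemize}
\item[(V1)] $V_f(u,v)$ is linear in $f$ and $v$, vanishes for $v=1$, and equals $\int f(u)v'\,d\xi$ for affine $f$.
\item[(V2)] $|V_f(u,v)|\le C\|v\|\max|f|$, where the maximum is taken over the range of $u$.
\item[(V3)] $V_f(u,u)=\Psi(u^R)-\Psi(u^L)$.
\end{itemize}
We call~\eqref{eq:scheme} a \emph{nonlinearly stable scheme} if (V1)--(V3) hold and
\begin{equation}\label{eq:flux}
F_{j+1/2}=f_S(u_j^R,u_{j+1}^L)-\lambda_{j+1/2}\jump{u}_{j+1/2},\qquad 0<\lambda_0\le\lambda_{j+1/2}\le\lambda_1 .
\end{equation}
The upwind and Lax--Friedrichs fluxes have this form when $f'$ is close to $1$. Choosing $v=u_j$ gives the energy balance
\begin{equation}\label{eq:energy}
\frac{h_j}{2}\frac{d}{dt}\|u_j\|^2+Q_{j+1/2}-Q_{j-1/2}=-\lambda_{j+1/2}\jump{u}_{j+1/2}^2,
\end{equation}
where $Q_{j+1/2}=F_{j+1/2}u^L_{j+1}-\Psi(u^L_{j+1})$.

\subsection{Fluxes with a Double Tangent}

Let $\Theta(s)=s^2/(1+s)$ for $s\ge0$. This function is convex and increasing. It satisfies $\Theta(\theta s)\le\theta\,\Theta(s)$ for $0\le\theta\le1$, and $\Theta(\theta s)\le\theta^2\Theta(s)$ for $\theta\ge1$. Moreover,
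\begin{equation}\label{eq:theta}
\Theta(s)\le\min(s,s^2),\qquad s\le\sqrt{2\Theta(s)}+2\Theta(s).
\end{equation}
We consider $f(u)=\sigma u+g(u)$, where $g\in C^2(\mathbb R)$ has bounded first and second derivatives and, for some $\kappa_0\in(0,1]$,
\begin{equation}\label{eq:G}
g(\pm1)=0,\qquad g(u)\le-\kappa_0\,\Theta\big(\big||u|-1\big|\big).
\end{equation}
An example is $g=-(u^2-1)^2(1+u^2)^{-3/2}$. Up to an affine change of $u$ and an additive constant in $f$, condition~\eqref{eq:G} says that the graph of $f$ lies below a line that it touches nondegenerately at two points.

The \emph{tangent shock} $a(x,t)=-\operatorname{sign}(x-x_0-\sigma t)$ satisfies Oleinik's condition, so it is an entropy solution. Consider tubes
\[
\mathcal T=\{t_1<t<t_1+T,\ |x-x_0-\sigma t|<6\rho\}.
\]
We call $\mathcal T$ an \emph{$\eta$-tube} for a bounded function $u$ if
\[
\rho\le\eta T\qquad\text{and}\qquad\iint_{\mathcal T}|u-a|\,dx\,dt\le\eta\rho T .
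\]
We say that $u$ \emph{contains the tangent shock} if it has an $\eta$-tube for every $\eta>0$.

\begin{lemma}\label{lem:data}
Let $u_0\in L^\infty(\mathbb R)$ have limits $u_-\ge1$ at $-\infty$ and $u_+\le-1$ at $+\infty$. Then the entropy solution of~\eqref{eq:law} contains the tangent shock.
\end{lemma}

\begin{proof}
The concave envelope of $f$ on $[u_+,u_-]$ has slope $\sigma$ exactly on $[-1,1]$. Hence the Riemann solution with states $u_\pm$ tends to $\pm1$ as $x/t\to\sigma^{\mp}$, and thin tubes around $x=\sigma t$, $1<t<2$, have the required property. For general $u_0$, the local $L^1$ contraction shows that $u(kx,kt)$ converges to the Riemann solution in $L^1_{\rm loc}$ as $k\to\infty$. Large dilations of the same tubes can then be used.
\end{proof}

\section{Convergence Barrier}\label{sec:barrier}

\begin{theorem}\label{thm:main}
Let $p\ge1$, let $g$ satisfy~\eqref{eq:G}, and let $u$ be a bounded function that contains the tangent shock.
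\begin{itemize}
\item[(a)] Let $f=\sigma u+g$ with $\sigma\neq0$. Suppose that $u_h$ satisfies~\eqref{eq:scheme} for $v=1$ and $v=\xi$, with an integrated volume term and any interface fluxes such that
\begin{equation}\label{eq:growth}
|F_{j+1/2}|\le C\big(1+\|u_j\|+\|u_{j+1}\|\big).
\end{equation}
The modes of degree two and higher may evolve arbitrarily. Then no subsequence of $u_h$ converges to $u$ in $L^1_{\rm loc}$ as $h\to0$.

The same holds for $\sigma=0$ if $F_{j+1/2}=F(u_j^R,u^L_{j+1})$ for a continuous function $F$ with $F(1,-1)\ne0$ and $F(-1,1)\ne0$.

\item[(b)] In the setting of (a), let an arbitrary term $r_j(t)$ be added to the right-hand side of the equation for $v=\xi$. There are $c,\eta>0$ such that, if $u_h\to u$ in $L^1_{\rm loc}$, then on every $\eta$-tube of $u$,
\[
\liminf_{h\to0}\int_{t_1}^{t_1+T}\sum_{I_j\times\{t\}\subset\mathcal T}|r_j|\,dt\ge cT .
\]

\item[(c)] For each nonlinearly stable scheme there is $\varepsilon_0>0$, independent of $u$, with the following property. If $f=u+\varepsilon g$ and $0<\varepsilon\le\varepsilon_0$, then no subsequence of $u_h$ converges to $u$ in $L^2_{\rm loc}$.
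\end{itemize}
\end{theorem}

The theorem is local, so it does not depend on the boundary conditions or on how the initial data are discretized. Together with Lemma~\ref{lem:data}, it gives the following.

\begin{corollary}
In cases (a) and (c), the scheme fails to converge to the entropy solution, along every sequence of quasi-uniform meshes, for every bounded initial datum with far-field states $u_-\geq1$ and $u_+\le-1$.
\end{corollary}

\subsection{Discrete Moment Balance}

Set $s_j=\langle u_j,\xi\rangle$ and $G_j=V_f(u_j,\xi)+r_j$, where $r_j=0$ except in case (b). The choices $v=1$ and $v=\xi$ give
\begin{equation}\label{eq:mom}
h_j\dot m_j=-(F_{j+1/2}-F_{j-1/2}),\qquad h_j\dot s_j=G_j-\tfrac12(F_{j+1/2}+F_{j-1/2}).
\end{equation}
We measure the distance of an element from the two shock states by
\[
\delta_j^{\pm1}=\|u_j\mp1\|_\infty,\qquad \delta_j=\min(\delta_j^{1},\delta_j^{-1}),\qquad \gamma_j=\Theta(\delta_j).
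\]
Let $\gamma_j^{(N)}$ be the average of $\gamma_i$ over $|i-j|\le N$. The proof of the theorem uses~\eqref{eq:mom} and three hypotheses, in which $e_j(t)\ge0$ is an error term.
\begin{itemize}
\item[(H1)] For both signs $b=\pm1$,
\[
\delta_j^b\le\frac{C_0}{h_j}\int_{I_j}|u_j-b|\,dx,\qquad |s_j|\le C_0\delta_j^b,\qquad |G_j-\sigma b|\le C_0\delta_j^b+e_j .
\]
Moreover, $|F_{j+1/2}|\le C_0(1+\delta_j+\delta_{j+1})$.
\item[(H2)] Either $\sigma\ne0$, or the flux is as in the last sentence of Theorem~\ref{thm:main}(a).
\item[(H3)] There are $\kappa\in(0,1]$ and $N\geq0$ such that, on every time interval $J$ of length $h$,
\[
\int_J(G_j-\sigma m_j)\,dt\le\int_J\Big(-2\kappa\gamma_j+\frac{\kappa}{4\Gamma}\gamma_j^{(N)}+e_j\Big)dt .
\]
\end{itemize}
In this subsection and the next, the constants $c,C$ depend only on $C_0$, $\Gamma$, $\sigma$ and, when $\sigma=0$, the function $F$. They do not depend on $\kappa$ or $N$.

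The first lemma shows that the solution cannot pass from one state to the other for a time $h$ without producing a definite amount of $\gamma_j+e_j$.

\begin{lemma}\label{lem:cross}
Assume (H1) and (H2). For $J=[t_0,t_0+h]$, put
\[
B_j=\frac1h\int_J\sum_{i=j-1}^{j+2}(\gamma_i+e_i)\,dt .
\]
Then $|m_j(t_0)|+|s_j(t_0)|\le C(1+B_j)$. Furthermore, there is $B_*>0$ such that, if $B_j\le B_*$, then for a single sign $b=\pm1$,
\begin{equation}\label{eq:good}
|m_i(t_0)-b|+|s_i(t_0)|\le\tfrac14,\qquad i=j,\,j+1 .
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $h=1$. For $i=j,j+1$, Eqs.~\eqref{eq:theta}, \eqref{eq:mom} and (H1) give
\[
|m_i|+|s_i|\le C(1+\gamma_i),\qquad |\dot m_i|+|\dot s_i|\le C\Big(1+\sum_{k=j-1}^{j+2}(\gamma_k+e_k)\Big).
\]
These imply the first claim.

For the second, take a sequence of solutions with $B_j\to0$ for which~\eqref{eq:good} fails. The derivatives of $m_i,s_i$ are bounded up to terms that vanish in $L^1(J)$. A subsequence of $m_i,s_i$ therefore converges uniformly on $J$ to continuous functions. Since $\delta_i\to0$ in $L^1(J)$, the limit of $s_i$ is zero, and the limit of $m_i$ takes values in $\{\pm1\}$ and so is a constant $b_i$. It follows that $\delta_i^{b_i}\to0$ and $G_i\to\sigma b_i$ in $L^1(J)$. By~\eqref{eq:mom},
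\[
h_j\frac{d}{dt}\Big(\frac{m_j}2+s_j\Big)=G_j-F_{j+1/2},\qquad
h_{j+1}\frac{d}{dt}\Big(\frac{m_{j+1}}2-s_{j+1}\Big)=F_{j+1/2}-G_{j+1}.
\]
Hence $\int_JF_{j+1/2}\,dt$ converges both to $\sigma b_j$ and to $\sigma b_{j+1}$. If $\sigma\ne0$, then $b_j=b_{j+1}$. If $\sigma=0$, the continuity and linear growth of $F$ give $F(b_j,b_{j+1})=0$, and again $b_j=b_{j+1}$. Thus~\eqref{eq:good} holds along the subsequence, which is a contradiction.
\end{proof}

\subsection{Transfer of Mass Across the Shock}

Fix a tube $\mathcal T$ with $\rho\le T$, and take $x_0=0$. Define
\[
E(t)=\frac1\rho\int_{|x-\sigma t|<6\rho}|u_h-a|\,dx,\qquad D(t)=\sum_{I_j\times\{t\}\subset\mathcal T}e_j(t).
\]

\begin{proposition}\label{prop:key}
Assume (H1)--(H3). There are $c_1>0$, independent of $\kappa$ and $N$, and $\eta_1=\eta_1(\kappa,N)>0$ with the following property. If $\int_{t_1}^{t_1+T}E\,dt\le\eta_1T$ for all small $h$, then
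\[
\liminf_{h\to0}\int_{t_1}^{t_1+T}D\,dt\ge c_1\kappa T .
\]
\end{proposition}

\begin{proof}
Let $\ell=Lh$, where $L$ is a large constant to be fixed at the end. Set $\Omega(z)=(1+e^z)^{-1}$ and $\omega=-\Omega'$. Then $\int\omega=1$ and $|\omega'|,|\omega''|\le\omega$. Choose $\zeta\in C_c^\infty(-4\rho,4\rho)$ with $0\le\zeta\le1$, $|\zeta'|\le2/\rho$, and $\zeta=1$ on $[-3\rho,3\rho]$. For $|y|\le2\rho$, define
\[
\varphi(x,t;y)=\zeta(x-\sigma t)\,\Omega\Big(\frac{x-\sigma t-y}{\ell}\Big).
\]
For a function $\phi$ of $x$, let $\bar\phi_j$ be the average of its values at $x_{j\pm1/2}$, and let $\Delta_j\phi=\phi(x_{j+1/2})-\phi(x_{j-1/2})$. Pairing $u_h$ with the piecewise linear interpolant of $\varphi$ gives
\[
Y(t,y)=\sum_jh_j\big(m_j\bar\varphi_j+s_j\Delta_j\varphi\big),\qquad M(t)=\max_{|y|\le2\rho}Y(t,y).
\]
Below, $o(1)$ refers to $h\to0$ with $\rho$ and $L$ fixed. The symbol $R(t)$ denotes any quantity bounded by $CE(t)+o(1)(1+D(t))$.

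\emph{Step 1: location of the maximum.} By (H1), replacing $u_h$ by $a$ changes $Y$ by at most $C(\rho E+h)$. Also $\int a\varphi\,dx=Y_0-|y|+O(\ell)$, with $Y_0=\int_{-\infty}^0\zeta$. Therefore
\begin{equation}\label{eq:Y}
\big|Y(t,y)-Y_0+|y|\big|\le C\big(\rho E(t)+\ell\big).
\end{equation}
In particular, $|M(t)-Y_0|\le C(\rho E(t)+\ell)$. Moreover, there is a constant $E_*>0$ such that, for small $h$, every maximizer satisfies $|y|<2\rho$ whenever $E(t)\le E_*$.

\emph{Step 2: growth for fixed $y$.} Fix $J=[t_0,t_0+h]$ and $y$. Sums now run over the elements within distance $5\rho$ of $\sigma t_0$. Define the weights
\[
\omega_j=\frac1\ell\int_{I_j}\omega\Big(\frac{x-\sigma t_0-y}{\ell}\Big)dx .
\]
They satisfy $\sum\omega_j\le1$ and $\omega_j\le1/L$. For large $L$, they also satisfy $\omega_j\le2\Gamma\omega_i$ when $|i-j|\le N+2$. Near the ends of the range of summation they are $O(e^{-\rho/\ell})$, so shifting the index by at most $N+2$ produces only terms of type $R$.

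When~\eqref{eq:mom} is substituted into $\partial_tY$, \emph{the interface fluxes telescope}. Since $\varphi_t=-\sigma\varphi_x$,
\[
\partial_tY=\sum_jG_j\Delta_j\varphi-\sigma\sum_jh_j\big(m_j\,\overline{(\varphi_x)}_j+s_j\Delta_j\varphi_x\big).
\]
For $t\in J$, the trapezoidal rule and the bounds on $\omega'$ and $\omega''$ give
\begin{align*}
|\Delta_j\varphi+\omega_j|&\le C\omega_j/L+Ch/\rho,\\
|h_j\overline{(\varphi_x)}_j-\Delta_j\varphi|&\le C\omega_j/L^2+O(h^3),\\
|h_j\Delta_j\varphi_x|&\le C\omega_j/L+O(h^2).
\end{align*}
The last term on each line comes from the region where $\zeta\ne1$. There $\Omega$ is constant up to exponentially small terms. By (H1), we have $|G_j-\sigma m_j|\le C\delta_j+e_j$, $|s_j|\le C\delta_j$, $|m_j|\le1+\delta_j$ and $h\sum\delta_j\le C(\rho E+h)$. Hence
\[
\partial_tY\ge\sum_j\omega_j(\sigma m_j-G_j)-\frac CL\sum_j\omega_j\Big(\delta_j+e_j+\frac1L\Big)-R .
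\]
We integrate over $J$ and apply (H3). The averaged term in (H3) contributes at most $\frac\kappa2\sum\omega_j\gamma_j+R$. For $L\ge C/\kappa$, Eq.~\eqref{eq:theta} and Young's inequality give
\[
\frac CL\,\delta_j\le\frac\kappa2\gamma_j+\frac{C}{\kappa L^2}.
\]
Using also $\sum\omega_je_j\le D/L$, we obtain
\begin{equation}\label{eq:grow}
Y(t_0+h,y)-Y(t_0,y)\ge\int_J\Big(\kappa\sum_j\omega_j\gamma_j-\frac CL D-\frac{C}{\kappa L^2}-R\Big)dt .
\end{equation}

\emph{Step 3: gain at an interior maximum.} We claim that
\begin{equation}\label{eq:gain}
\partial_yY(t_0,y)=0\quad\Longrightarrow\quad\sum_j\omega_jB_j\ge c/L .
\end{equation}
Let $\psi=\partial_y\varphi\ge0$ and $\tilde\omega_j=h_j\bar\psi_j$. Then $|h_j\Delta_j\psi|\le2\tilde\omega_j\le4\omega_j$, and
\[
\partial_yY=\sum_j\big(m_j\tilde\omega_j+s_jh_j\Delta_j\psi\big).
\]
Call an element \emph{near} if it lies within distance $K\ell$ of $\sigma t_0+y$, where $K$ is a large constant. For near elements, $\omega_j\ge c_K/L$, and the sum of $\tilde\omega_j$ over them is at least $\frac12$. The remaining weights $\omega_j$ sum to at most $Ce^{-K}$.

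Suppose that $\sum\omega_jB_j<c/L$ with $c\le c_KB_*$. Then $B_j\le B_*$ on all near elements. By Lemma~\ref{lem:cross}, applied to consecutive pairs, these elements all satisfy~\eqref{eq:good} with the same sign $b$. Each of them contributes at least $\tilde\omega_j/2$ to $b\,\partial_yY$. On the other elements we use the first claim of the lemma. This yields
\[
b\,\partial_yY\ge\tfrac14-C\big(e^{-K}+c/L\big),
\]
which is positive once $K$ is large and $c$ is small. This proves~\eqref{eq:gain}, with $c$ independent of $\kappa$, $N$ and $L$.

We have $h\sum\omega_jB_j\le\int_J\big(C\sum\omega_j\gamma_j+CD/L+R\big)dt$. Applying~\eqref{eq:grow} and~\eqref{eq:gain} at a maximizer $y$ of $Y(t_0,\cdot)$ therefore gives
\begin{equation}\label{eq:step}
M(t_0+h)-M(t_0)\ge\frac{c\kappa h}{L}\,\mathbf 1_{\{E(t_0)\le E_*\}}-\int_J\Big(\frac CLD+\frac{C}{\kappa L^2}+R\Big)dt .
\end{equation}

\emph{Step 4: summation.} By averaging over the offset, choose a grid of times $\tau_n$ with spacing $h$ such that $h\sum_nE(\tau_n)\le\eta_1T$. At most $C\eta_1T/h$ of these times have $E(\tau_n)>E_*$. There are grid times $\tau'$ and $\tau''$, in the first and last quarters of the interval, at which $E\le C\eta_1$. By Step~1, $M(\tau'')-M(\tau')\le C\eta_1T+o(1)$. Summing~\eqref{eq:step} from $\tau'$ to $\tau''$ gives
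\[
\frac{c\kappa}{L}\Big(\frac12-C\eta_1\Big)T\le\Big(\frac CL+o(1)\Big)\int D\,dt+\frac{CT}{\kappa L^2}+C\eta_1T+o(1).
\]
Now fix $L$ large compared with $\kappa^{-2}$ and $N$, and then $\eta_1$ small compared with $\kappa/L$. The conclusion follows.
\end{proof}

\subsection{Integrated Volume Terms}

We will use two classical inequalities~\cite{BE}. Let $P\in\mathbb P^p$, let $U$ be an interval, and let $A\subset U$ be measurable with $|A|\ge\theta|U|$. Then
\begin{equation}\label{eq:remez}
\sup_U|P|\le\frac{C(p,\theta)}{|A|}\int_A|P|\,dx,\qquad \sup_U|P'|\le\frac{2p^2}{|U|}\sup_U|P| .
\end{equation}
The first follows from the Remez inequality, and the second is Markov's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Take $e_j=|r_j|$. Hypothesis (H1) follows from the equivalence of norms on $\mathbb P^p$, the Lipschitz continuity of $f$, and~\eqref{eq:growth}. Hypothesis (H2) is assumed.

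With exact integration,
\[
G_j-\sigma m_j-r_j=\int g(u_j)\,d\xi\le-\kappa_0\int\Theta\big(\big||u_j|-1\big|\big)\,d\xi .
\]
On at least half of the element, the same sign $b$ is nearest to $u_j$. By Jensen's inequality and~\eqref{eq:remez}, the right-hand side is at most $-c\,\Theta(\delta_j^b)\le-c\gamma_j$. With quadrature, at least $p+1$ nodes share their nearest sign, and the same bound follows from the equivalence of norms. Thus (H3) holds with $N=0$.

If $u_h\to u$ in $L^1_{\rm loc}$, then Proposition~\ref{prop:key} applies on every $\eta$-tube with $\eta<\min(\eta_1,1)$. This proves (b). For $r_j=0$ its conclusion is impossible, which proves (a).
\end{proof}

\begin{rmk}
Parts (a) and (b) also hold for exactly integrated DG in the entropy variable of any entropy whose second derivative is bounded above and away from zero. In that case $u_j=\beta(P_j)$, with $P_j\in\mathbb P^p$ and $\beta$ bi-Lipschitz, and $m_j,s_j$ are the exact moments of $u_j$. Since $|u_j-b|$ is comparable to $|P_j-\beta^{-1}(b)|$, the verification above is unchanged.
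\end{rmk}

\subsection{Split Forms}

The weights in Eq.~\eqref{eq:split} have both signs, so $V_g(u_j,\xi)$ need not be negative. We show that the defect is controlled by the jumps, and then that energy stability makes the jumps too small to compensate the transfer of mass. Let $f=u+\varepsilon g$ with $\varepsilon\le1$, so that $\sigma=1$. Constants may now depend on $g$ and on the scheme, but not on $\varepsilon$.

\begin{lemma}\label{lem:obs}
For a nonlinearly stable scheme, every large $N$, and every interval $J$ of length $h$,
\[
\int_J\Theta(\osc_j)\,dt\le\Big(\frac CN+C_N\varepsilon\Big)\int_J\gamma_j^{(N)}\,dt+C_N\int_J\sum_{|i-j|\le N+1}\jump{u}_{i+1/2}^2\,dt .
\]
\end{lemma}

\begin{proof}
Rescale so that $h=1$, and extend each $u_i$ as a polynomial in $x$ to the whole line. The polynomial $\partial_\xi u_i$ has degree less than $p$. Hence (V1) turns Eq.~\eqref{eq:scheme} into
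\begin{align*}
h_i\langle\partial_tu_i+\partial_xu_i,v\rangle={}&\varepsilon V_{g-g(m_i)}(u_i,v)+\big(u_i^R+\varepsilon g(m_i)-F_{i+1/2}\big)v(\tfrac12)\\
&-\big(u_i^L+\varepsilon g(m_i)-F_{i-1/2}\big)v(-\tfrac12).
\end{align*}
By (V2) and~\eqref{eq:flux},
\[
\|\partial_tu_i+\partial_xu_i\|\le C\mu_i,\qquad \mu_i=|\jump{u}_{i-1/2}|+|\jump{u}_{i+1/2}|+\varepsilon\osc_i .
\]
Let $d=u_{i+1}-u_i$, so that $d(x_{i+1/2},t)=\jump{u}_{i+1/2}(t)$. Integration along lines of unit slope gives, for all $s,t\in J$,
\[
|d(x_{i+1/2}+t-s,t)|\le|\jump{u}_{i+1/2}(s)|+C\int_J(\mu_i+\mu_{i+1})\,d\tau .
\]
Integrating in $s$ bounds the polynomial $d(\cdot,t)$ in $L^1$ on a unit interval containing $x_{i+1/2}$. Let $U$ be the union of the elements with $|i-j|\le N$. By the equivalence of norms, for these $i$ and for all $t\in J$,
\[
\sup_U|u_i-u_j|\le C_NZ,\qquad Z=\int_J\sum_{|i-j|\le N}\mu_i\,d\tau .
\]

Fix $t$. At least $N+1$ of these elements satisfy $\delta_i=\delta_i^b$ with the same sign $b$. On each of them, $|u_j-b|\le\delta_i+C_NZ$. Applying both inequalities in~\eqref{eq:remez} to $P=u_j-b$ gives
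\[
\osc_j\le\frac CN\cdot\frac1{2N+1}\sum_{|i-j|\le N}\delta_i+C_NZ .
\]
By the convexity and scaling of $\Theta$, it follows that $\Theta(\osc_j)\le(C/N)\gamma_j^{(N)}+C_N\Theta(Z)$. Finally, we bound $\Theta(Z)$ by Jensen's inequality, using $\Theta(|\jump u|)\le\jump u^2$ and $\Theta(\varepsilon\osc_i)\le4\varepsilon\gamma_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Hypotheses (H1) and (H2) hold uniformly in $\varepsilon$. Since $g\le0$ and $g''$ is bounded, we have $(g')^2\le C|g|$. By (V1) and (V2),
\begin{align*}
|V_g(u_j,\xi)-g(m_j)|&\le C\min\big(\osc_j,\ |g'(m_j)|\osc_j+\osc_j^2\big)\\
&\le\tfrac12|g(m_j)|+C\,\Theta(\osc_j).
\end{align*}
Also $\gamma_j\le4\Theta\big(\big||m_j|-1\big|\big)+4\Theta(\osc_j)$. Condition~\eqref{eq:G} therefore gives
\[
G_j-m_j=\varepsilon V_g(u_j,\xi)\le\varepsilon\Big(-\frac{\kappa_0}8\gamma_j+C\,\Theta(\osc_j)\Big).
\]
In Lemma~\ref{lem:obs}, fix $N$ large and then take $\varepsilon$ small. We obtain (H3) with
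\begin{equation}\label{eq:ej}
\kappa=\frac{\kappa_0\varepsilon}{16},\qquad e_j=C_N\,\varepsilon\sum_{|i-j|\le N+1}\jump{u}_{i+1/2}^2 .
\end{equation}

Suppose that $u_h\to u$ in $L^2_{\rm loc}$ along a subsequence, and take an $\eta$-tube $\mathcal T$ of $u$. Let $\mathcal T'$ be the concentric tube of half the width over the middle third of the time interval. For small $\eta$, Proposition~\ref{prop:key} applies on $\mathcal T'$. It gives
\begin{equation}\label{eq:lower}
\liminf_{h\to0}\int D\,dt\ge c\,\varepsilon T ,
\end{equation}
where $D$ is taken over $\mathcal T'$ and $c$ is independent of $\varepsilon$.

For the opposite bound, test the energy balance~\eqref{eq:energy} with a cutoff $\vartheta=\vartheta_1(t)\vartheta_2(x-x_0-t)\ge0$. We take it supported in $\mathcal T$ and equal to $1$ near $\mathcal T'$, with $|\vartheta_1'|\le C/T$ and $|\vartheta_2'|\le C/\rho$. Strong $L^2$ convergence implies that the piecewise constant functions $\osc_j$ and $\jump u_{j+1/2}$ tend to zero in $L^2_{\rm loc}$. Thus $\|u_j\|^2\to u^2$ and $Q_{j+1/2}\to q(u)$ in $L^1_{\rm loc}$. Here, with $\Psi(0)=0$,
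\[
q(u)=uf(u)-\Psi(u)=\frac{u^2}{2}+\varepsilon\int_0^uvg'(v)\,dv .
\]
Let $K_u=1+\sup|u|$. Then $|q(u)-u^2/2|\le C\varepsilon(1+K_u|u-a|)$, and so
\begin{align*}
\limsup_{h\to0}\lambda_0\int\sum_j\vartheta\,\jump u_{j+1/2}^2\,dt
&\le\iint\Big(\frac{u^2}2\vartheta_1'\vartheta_2+\Big(q(u)-\frac{u^2}2\Big)\vartheta_1\vartheta_2'\Big)dx\,dt\\
&\le CK_u^2\eta T+C\varepsilon(1+K_u\eta)T .
\end{align*}
For small $\eta$ this is at most $C\varepsilon T$, with $C$ independent of $u$. By~\eqref{eq:ej},
\[
\limsup_{h\to0}\int D\,dt\le C_N\varepsilon^2T .
\]
This contradicts~\eqref{eq:lower} when $\varepsilon<c/C_N$.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Examples}

\emph{Robustness.} A nondegenerate double tangent persists under perturbations of $f$ that are small in $C^2(\mathbb R)$, with slightly displaced points of tangency. Theorem~\ref{thm:main}(a) therefore applies to an open set of fluxes and an open set of Riemann data.

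\emph{The flux $\sin u$.} The benchmark of Kurganov, Petrova and Popov~\cite{KPP} uses the flux $(\sin u,\cos u)$ and the states $7\pi/2$ and $\pi/4$. Consider its planar version, with $f=\sin u$, $u_-=7\pi/2$ and $u_+=\pi/4$. The line $f=1$ is tangent at $\pi/2$ and $5\pi/2$. The Lax--Friedrichs flux with unit speed takes the values $1\pm\pi\neq1$ at these states, so the condition for $\sigma=0$ holds. Suppose the DG solutions stay in a fixed compact subinterval of $(-3\pi/2,9\pi/2)$. Then $f$ can be modified outside that interval so as to satisfy~\eqref{eq:G} after normalization. Hence, for every $p\ge1$, the method either overshoots the data by almost $\pi$ or more, or does not converge to the entropy solution.

\emph{Convex components in two dimensions.} Let $f$ be as in Theorem~\ref{thm:main}. For large $K$, both components of the flux $(Ku^2+f(u),\,Ku^2)$ are uniformly convex. Take a square mesh rotated by $45^\circ$ and data that depend only on $x_1-x_2$. The tensor-product scheme then reduces to~\eqref{eq:scheme} with flux $f/\sqrt2$. Convexity of the components therefore does not ensure convergence.

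\emph{Stabilization.} Modal filters and spectral viscosities that spare the linear mode have $r_j=0$, so they cannot restore convergence in case (a). For $p\ge2$, the same is true of any choice of the ESFR parameter, even one that depends on $h$ or on the solution, since it acts only on the highest mode. A viscosity $\nu$ contributes a term $r_j$ of size $(\nu/h)\osc_j$. Part (b) says that a successful stabilization must act on the linear mode with the total strength of a first-order viscosity, throughout the lifetime of the shock.

\subsection{A Convergent Mesh-Dependent Norm}

Hypothesis (H1) requires that the first moment $s_j$ be controlled by the solution in the element. This holds for every fixed FR norm. We now show that a nonlinear norm, which lets $s_j$ absorb the transferred mass, avoids the barrier.

The construction combines two known ideas: the mesh-dependent cap on antidiffusion of~\cite{CL}, and the regularization of a moment map by a convex potential~\cite{AFH}. A solution-dependent FR parameter was explored numerically in~\cite{SN}.

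For $w\in\mathbb P^p$ with mean $\bar w$, define the convex function
\[
\Phi_h(w)=\big(h^{-7/8}\|w-\bar w\|-1\big)_+^8 .
\]
On a periodic mesh, consider
\begin{equation}\label{eq:new}
h_j\frac{d}{dt}\Big(\langle u_j,v\rangle+\Phi_h'(u_j)v\Big)=V_f(u_j,v)-F_{j+1/2}v(\tfrac12)+F_{j-1/2}v(-\tfrac12).
\end{equation}
Here $V_f$ satisfies (V1)--(V3), and the interface flux is
\[
F(a,b)=\tfrac12\big(f(a)+f(b)\big)-\tfrac\lambda2(b-a),\qquad\lambda>2\sup|f'| .
\]
The initial value is the $L^2$ projection of $u_0$, with $u_j-m_j$ scaled down where necessary so that $\Phi_h(u_j)=0$.

\begin{proposition}\label{prop:fix}
Let $f\in C^1$ have a bounded derivative, and let $u_0\in L^\infty$ be periodic. For every $p\ge1$, the scheme~\eqref{eq:new} has a global solution, is conservative, and is nonlinearly stable. It converges in $L^1_{\rm loc}$ to the entropy solution. It coincides with~\eqref{eq:scheme} whenever the solution of the latter stays within $o(h^{7/8})$ of a Lipschitz function in the maximum norm and $h$ is small.
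\end{proposition}

\begin{proof}
The mass matrix is increased by $\Phi_h''\ge0$, so~\eqref{eq:new} is a locally Lipschitz system of ordinary differential equations. It is conservative because $\Phi_h'(w)1=0$. The flux has the form~\eqref{eq:flux}. Choosing $v=u_j$ gives~\eqref{eq:energy} with $\frac12\|u_j\|^2$ replaced by
\[
\tfrac12\|u_j\|^2+\Phi_h'(u_j)u_j-\Phi_h(u_j)\ \ge\ \tfrac12\|u_j\|^2+7\,\Phi_h(u_j).
\]
This yields global existence, a uniform $L^2$ bound, and $\int\sum_j\jump u_{j+1/2}^2\,dt\le C$. It also yields $h\,\Phi_h(u_j)\le C$, and hence $\osc_j\le Ch^{3/4}$. On bounded time intervals, it follows that
\[
\int\sum_j|m_{j+1}-m_j|\,dt\le Ch^{-1/2}.
\]

The means solve the monotone scheme with flux $F(m_j,m_{j+1})$, perturbed by $O(h^{3/4})$ at each interface. Take any convex entropy with bounded first and second derivatives, and test its cell inequality with a smooth nonnegative function. After summation by parts, the perturbation contributes $O(h^{3/4}h^{-1/2})$, and the numerical entropy flux contributes an error $O(h\,h^{-1/2})$. Both tend to zero.

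Every Young measure generated by $u_h$ is therefore an entropy measure-valued solution with initial datum $u_0$ and bounded second moment. For a flux of linear growth, such a solution is the Dirac mass at the entropy solution, by DiPerna's theorem~\cite{DiP} in the $L^2$ form due to Szepessy~\cite{Sze}. This gives strong convergence.

The last assertion holds because $\Phi_h$ vanishes where $\|u_j-m_j\|\le h^{7/8}$.
\end{proof}

\section{Conclusion}

For fluxes with a double tangent, semi-discrete DG schemes of every degree fail to converge to the entropy solution. So do nonlinearly stable FR schemes in split form when the nonlinearity is weak. The cause is the exact balance of the first moment, which the interface flux and the treatment of the higher modes leave untouched. A convergent scheme must alter that balance, either by first-order dissipation at the shock or, as in Proposition~\ref{prop:fix}, by storing the transferred moment in a mesh-dependent norm.

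The argument does not identify the limit that the schemes do produce. It also does not cover convex fluxes, fluxes with a single inflection point, split forms with strong nonlinearity or a non-quadratic entropy, or systems.

\end{document}
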